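# All branches of the duality cascade from a general mass deformation of β-deformed $\mathcal N=4$ Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the holomorphic sector of the β-deformed $\mathcal N=4$ theory with its most general single-trace relevant superpotential, which has six couplings. When $q=e^{i\beta}$ is a primitive $n$-th root of unity, $n\ge3$, a bulk D3-brane moves on a Calabi–Yau threefold fibred by cubic surfaces, with $3[(n-1)/2]+n-1$ conifold points. From the Dijkgraaf–Vafa matrix model we obtain the quantum deformation of this space for every $n$ and every distribution of fractional branes. Each step of the duality cascade contributes its own branches, of which only the first had been computed. When one conifold point is occupied, and in all massive vacua at generic $\beta$, the exact superpotential is a critical value of a commutative cubic polynomial with theta-function coefficients. For gauge group $SU(N)$ it is an explicit cubic polynomial in the six masses, and the massive vacua are permuted by $SL(2,\mathbf Z)$.

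## 1. Introduction

The duality cascade of Klebanov and Strassler [1] is one of the few strongly coupled flows in four dimensions whose holomorphic sector can be followed exactly. In its original form it has no ultraviolet fixed point. Hollowood and Kumar [2], building on work of Berenstein [3], showed that it can be started from the β-deformation [4] of $\mathcal N=4$ Yang–Mills theory. When $e^{i\beta}$ is an $n$-th root of unity, this theory describes D3-branes on $\mathbf C^3/\mathbf Z_n\times\mathbf Z_n$ with discrete torsion, and relevant operators deform the orbifold to a space with conifold points [5]. The matrix model of Dijkgraaf and Vafa [6] was used in [2] to compute the superpotential at the end of the cascade and the smoothing of these points.

In this article we extend that solution to all relevant couplings and to all steps of the cascade. Write $q=e^{2ib}$, so that $b=\beta/2$, and $(\Phi_1,\Phi_2,\Phi_3)=(X,Y,Z)$. In the $U(N)$ theory off-diagonal masses can be removed by shifting the fields. The general single-trace relevant deformation is therefore

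$$
W=\mathrm{Tr}\Big[\frac{XYZ-qXZY}{1-q}+\cos b\sum_{i}m_i\Phi_i^2-\sum_i a_i\Phi_i\Big].\tag{1.1}
$$

Exact results are available on special slices of this family. The relevant deformations of [2] all have $m_2=m_3=0$, as do the deformations used to study the Coulomb branch in [7]. The superpotential was obtained in closed form in [2,8] when in addition $a_2=a_3=0$. Månsson [9] treated three masses with $a_i=0$, in the confining vacuum at the origin (see also [10]).

There is also a gap in the list of branches. In [2] every pair of oppositely charged fractional branes is free to leave the singularity. Dymarsky, Klebanov and Seiberg [11] later showed that the conifold theory has further branches, one family for each step of the cascade, on which some pairs remain bound. To our knowledge these have not been computed in the ultraviolet completion.

We now state our results. For $q$ a primitive $n$-th root of unity, $n\geq3$, and generic couplings, a bulk brane moves on the threefold

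$$
uvw+u^2+v^2+w^2=A(t)\,u+B(t)\,v+C(t)\,w-D(t).\tag{1.2}
$$

Classically it has $g=3[(n-1)/2]+n-1$ conifold points, where $[\,\cdot\,]$ is the integer part. At the point $\mu$, a bulk brane splits into fractional branes of ranks $p_\mu$ and $n-p_\mu$. We show that quantum effects preserve the form (1.2) and change only $g$ coefficients of the polynomials $A,B,C,D$. The quantum moduli space is

$$
\bigcup\ \mathrm{Sym}^L\,\tilde{\mathbf X}\big(\{\kappa_\mu,M_\mu,r_\mu\}\big),\qquad N=nL+\sum_\mu|\kappa_\mu|M_\mu .\tag{1.3}
$$

Here $\mu$ runs over any subset of the conifold points, $\kappa_\mu\in p_\mu+n\mathbf Z$, $M_\mu\ge1$ and $0\le r_\mu<M_\mu$. The threefold $\tilde{\mathbf X}$ is fixed by the period condition (4.9). The branches of the kind found in [2] are those with all $|\kappa_\mu|<n$.

When a single point is occupied we solve this condition explicitly. With $k=|\kappa|$, the superpotential is

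$$
W^*=\frac{M\,\theta(kb)}{\sin b}\ \underset{\xi}{\mathrm{crit}}\Big[\xi_1\xi_2\xi_3+\theta'(kb)\sum_i m_i\xi_i^2-\sum_i a_i\xi_i\Big]+m_1m_2m_3\Big(2N\cos b-\frac{M\,\theta(2kb)}{\sin b}\Big),\tag{1.4}
$$

where "crit" denotes a critical value and

$$
\theta(z)=\frac{\theta_1(z|\tilde\tau)}{\theta_1'(0|\tilde\tau)},\qquad \tilde\tau=\frac{k\tau+r}{M}.\tag{1.5}
$$

At generic $q$ the same formula, with $N=kM$, gives all the massive vacua. Keeping the three linear terms also lets us pass to $SU(N)$ with an arbitrary mass matrix, in (5.3). This matters because only the $SU(N)$ theory is exactly conformal [12].

Our physical input is that of [2]: the Dijkgraaf–Vafa prescription for the glueball superpotential, and the treatment of bulk branes as probes [3]. We do not rederive these. Statements about all vacua or all branches refer to the solutions of this prescription that have a weak-coupling limit.

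The paper is organized as follows. Section 2 describes the classical vacua as open and closed chains of eigenvalues, and Section 3 relates long chains to the cascade. Section 4 solves the matrix model and derives (1.2)–(1.4). Section 5 treats $SU(N)$ and its duality. Two appendices contain the genericity conditions and the elliptic identities that we use.

## 2. Classical Vacuum Structure

The rescaling $X\to\sqrt{m_2m_3}\,X$, together with its cyclic images, sets $m_i=1$ and multiplies $W$ by $m_1m_2m_3$. We work in these units, with $\sin 2b\ne0$ and with the $a_i$ generic in the sense of Appendix A. The F-term equations are

$$
\frac{YZ-qZY}{1-q}+2\cos b\,X=a_1\quad\text{and cyclic.}\tag{2.1}
$$

These define the Askey–Wilson algebra [13], whose irreducible representations and centre were studied by Huang [14,15]. We rederive the classical facts we need in a form that survives in the quantum theory.

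Let $\mathcal P(\xi;c)=\xi_1\xi_2\xi_3+c\sum\xi_i^2-\sum a_i\xi_i$. Extremizing over $\xi_2$ and $\xi_3$ leaves a function of $\xi=\xi_1$,

$$
U(\xi;c)=c\,\xi^2-a_1\xi-\sum_\pm\frac{(a_2\pm a_3)^2}{4(2c\pm\xi)} .\tag{2.2}
$$

Define $f(\psi)=U(2\cos\psi;1)-2$. Integrating term by term gives

$$
\frac12\int_{\phi-\delta}^{\phi+\delta}f(\psi)\,d\psi=\sin\delta\;U(2\cos\phi;\cos\delta)-\sin2\delta .\tag{2.3}
$$

The function $f$ is even. In the variable $x=e^{i\psi}$ it has double poles at $0,\infty,\pm1$, with

$$
f=\frac1{x^{2}}-\frac{a_1}{x}+O(x),\qquad f=-\frac{(a_2\pm a_3)^2}{4(\psi-\psi_\pm)^2}+O(1),\qquad \psi_+=\pi,\ \ \psi_-=0 .\tag{2.4}
$$

In particular $f\,d\psi$ has no residues.

### 2.1 Open chains

Take $X$ diagonal, with distinct eigenvalues $X_j=2\cos\phi_j$. The superpotential is quadratic in $Y$ and $Z$. Eliminating their diagonal entries leaves the potential $V(\phi_j)=U(X_j;\cos b)$. For $i\ne j$, the mass matrix of $(Y_{ij},Z_{ij})$ has determinant $-\Delta(X_i,X_j)/4\sin^2b$, where

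$$
\Delta(2\cos\phi,X')=\big(2\cos(\phi+2b)-X'\big)\big(2\cos(\phi-2b)-X'\big).\tag{2.5}
$$

In an irreducible solution the eigenvalues therefore form a chain, $\phi_{j+1}=\phi_j+2b$. On the link with midpoint $\psi_j=\phi_j+b$ the zero modes are

$$
Z_{j,j+1}=-e^{i\psi_j}Y_{j,j+1},\qquad Z_{j+1,j}=-e^{-i\psi_j}Y_{j+1,j}.\tag{2.6}
$$

The off-diagonal part of the $X$ equation follows from gauge invariance. With $h_j=Y_{j,j+1}Y_{j+1,j}$, its diagonal part is

$$
h_j\sin\phi_{j+1}-h_{j-1}\sin\phi_{j-1}=\sin b\;\frac{dV}{dX_j}.
$$

Multiply by $4\sin\phi_j$ and use $2\sin b\,V'(\phi)=f(\phi+b)-f(\phi-b)$, which follows from (2.3). The result is

$$
4\sin\phi_j\sin\phi_{j+1}\;h_j=t-f(\psi_j),\tag{2.7}
$$

with $t$ constant along the chain.

An open chain of length $k$ and centre $\phi$ ends on the links $\phi\pm kb$, where $h$ vanishes. Hence $f(\phi+kb)=f(\phi-kb)$. Equivalently, $\phi$ extremizes

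$$
V_k(\phi)=\sum_jV(\phi_j)=2k\cos b+\frac1{2\sin b}\int_{\phi-kb}^{\phi+kb}f\,d\psi .\tag{2.8}
$$

The roots with $\sin\phi=0$ fold the chain onto itself and are spurious. By (2.3), the others are the critical points of $\mathcal P(\xi;\cos kb)$, and there are five of them if $\sin2kb\neq0$. When $q$ is not a root of unity, every $k$-dimensional irreducible solution of (2.1) is determined by such a critical point [14], so nothing has been lost by diagonalizing $X$.

### 2.2 Closed chains and the Higgs branch

Now let $q$ be a primitive $n$-th root of unity, $n\ge3$, and choose $b$ so that $e^{inb}=-1$. A chain can then close after $n$ steps, giving a bulk brane. It is specified by $t$, by $x^n=e^{in\psi_j}$, and by

$$
P_+=\prod_jY_{j,j+1},\qquad P_-=\prod_jY_{j+1,j}.
$$

Reversing the chain inverts $x^n$ and exchanges $P_\pm$. Put $u=x^n+x^{-n}$. We multiply (2.7) over all links and use $\prod_j4\sin^2\phi_j=(-1)^n(u+2)(u+2(-1)^n)$. This gives

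$$
P_+P_-=\frac{Q(u,t)}{(u^2-4)^2},\qquad Q(u,t)=(u-2)\big(u-2(-1)^n\big)\prod_{j=1}^n\big(f(\psi_j)-t\big).\tag{2.9}
$$

The prefactor in $Q$ cancels the poles at $x=\pm1$. By (2.4), $Q$ is then a polynomial, monic and quartic in $u$.

At $u=\pm2$ the set $\{\psi_j\}$ is symmetric under $\psi\to-\psi$. The factors in $Q$ pair up, except those at $\psi=0,\pi$, which combine with the prefactor to give constants. So $Q(\pm2,t)$ are squares of polynomials in $t$, and we may write

$$
Q=(u^2-4)(u^2-Au+D)+B^2+C^2-BCu\tag{2.10}
$$

with $A,B,C,D$ polynomials in $t$.

Define the reversal-invariant coordinates

$$
v=v_0-P_+-P_-,\qquad w=w_0+x^nP_++x^{-n}P_-,\qquad v_0\pm w_0=\frac{B\pm C}{2\pm u}.\tag{2.11}
$$

Completing the square in $v$ and $w$, the difference of the two sides of (1.2) becomes $(4-u^2)P_+P_-+Q/(u^2-4)$. So (2.9) is equivalent to (1.2). We call this threefold $\mathbf X$. The divisors $u=\pm2$, where the chart fails, are treated in Appendix A.

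If $\pm\alpha_1,\dots,\pm\alpha_4$ are the solutions of $f(\alpha)=t$, the roots of $Q$ are $2\cos n\alpha_I$. Therefore

$$
\begin{aligned}
A&=\sum_I2\cos n\alpha_I, & D&=4+\sum_{I<J}4\cos n\alpha_I\cos n\alpha_J,\\
B+C&=\prod_I2\cos\frac{n\alpha_I}2, & B-C&=\prod_I2\sin\frac{n\alpha_I}2 .
\end{aligned}\tag{2.12}
$$

Other signs for $B\pm C$ give isomorphic threefolds. The functions $A,B,C,D$ are the characters of the $\mathbf 8_v,\mathbf 8_s,\mathbf 8_c,\mathbf{28}$ of $Spin(8)$, a familiar parametrization of these cubic surfaces [16]. For $n=3$, for example, $A=a_1^3+3a_2a_3+3a_1(t+1)$, and $B,C$ are its cyclic images.

The threefold is singular where two factors in (2.9) vanish together. These are conifold points, at which the closed chain breaks into open chains of lengths $p$ and $n-p$. There are five for each $p<n/2$. For $p=n/2$ we have $U(\xi;0)=-a_1\xi-a_2a_3/\xi$, whose two critical points are the two halves of one closed chain. The total is

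$$
g=3\Big[\frac{n-1}2\Big]+n-1 .\tag{2.13}
$$

## 3. The Low-Energy Theory and the Cascade

Place $N^+$ chains of length $p$ and $N^-$ of length $n-p$ at a conifold point. The zero modes (2.6) on the two broken links give four bifundamentals of $U(N^+)\times U(N^-)$. The centres of the chains give two adjoints. Their masses are equal and opposite, because the potentials of the two halves add up to a constant. As in [2], this is the starting point of the cascade.

Let $M=N^+-N^->0$. For the conifold theory, the result of [11] is that the branches are labelled by $r$ modulo $M$ and by $0\le l\le[N^-/M]$. On such a branch $N^--lM$ bulk branes move on a deformed conifold. Its deformation parameter is proportional to $I^{l/M}$, where $I$ is the instanton factor of a bulk brane. The remaining $(l+1)M$ and $lM$ fractional branes form a bound state.

In our theory this bound state has rank $M(p+ln)$, which suggests a simple description. An open chain of length $p+ln$ winds $l$ extra times and has the same ends as the chain of length $p$. At each conifold point we therefore have a chain of length $k=|\kappa|$ for every

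$$
\kappa\in p+n\mathbf Z,\tag{3.1}
$$

with the two ends exchanged when $\kappa<0$. Every open chain whose length is not a multiple of $n$ arises once in this way.

Chains with $k>n$ are irreducible for generic $q$, but become reducible at the root of unity. This is why they are absent from a classical list of fractional branes. We shall see that their quantum vacua nevertheless have finite limits. The derivation does not use [11], which therefore provides a check.

## 4. The Quantum Geometry from the Matrix Model

Consider the integral of $e^{-W/g_s}$ over three $\hat N\times\hat N$ matrices. We integrate out $Y$ and $Z$ and use trigonometric variables, as in [9]:

$$
\mathcal Z\propto\int\prod_i d\phi_i\;e^{-V(\phi_i)/g_s}\prod_{i<j}\frac{(X_i-X_j)^2}{\Delta(X_i,X_j)} .\tag{4.1}
$$

We have dropped one-body factors independent of $g_s$, which do not affect the planar limit. We have also dropped $(-4\sin^2b)^{\hat N^2/2}$. This factor shifts the gauge coupling by the same amount in every vacuum [8], and $\tau$ will denote the shifted coupling.

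Define

$$
E(\psi,\psi')=\frac{\sin\frac12(\psi-\psi')}{\sin\frac12(\psi+\psi')},\qquad
K_{kk'}(\phi,\phi')=\frac{E(\phi+kb,\phi'+k'b)\,E(\phi-kb,\phi'-k'b)}{E(\phi+kb,\phi'-k'b)\,E(\phi-kb,\phi'+k'b)} .\tag{4.2}
$$

Factorizing the differences of cosines shows that the two-body term in (4.1) is $K_{11}$.

In a vacuum containing open chains, each $h_j$ is non-zero and acts as a Lagrange multiplier for $\phi_{j+1}-\phi_j-2b$. In (4.1) this amounts to taking residues at the zeros of $\Delta$. For several copies of a chain, the singular factors between neighbouring sites form a Cauchy determinant, so only simple poles contribute. The product of $K_{11}$ over the sites of two chains telescopes to $K_{kk'}$. We are left with an integral over the centres of the chains,

$$
\mathcal Z\propto\int\prod_{i}d\phi_i\;e^{-V_{k_i}(\phi_i)/g_s}\prod_{i<j}K_{k_ik_j}(\phi_i,\phi_j).\tag{4.3}
$$

Thus a chain acts only through opposite charges at its two ends.

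### 4.1 Saddle point condition

Suppose that $\hat g$ types of chain are present, labelled by $\mu$, with distinct ends. In the planar limit their centres fill small cuts $\mathcal C_\mu$, with densities $\rho_\mu$ normalized to the 't Hooft couplings $S_\mu$. Adapting the method of [17,8,2], set

$$
\tilde f(\psi)=f(\psi)-2\sin b\sum_\mu\int_{\mathcal C_\mu}d\phi\,\rho_\mu(\phi)\;\partial_\psi\log\frac{E(\psi,\phi+k_\mu b)}{E(\psi,\phi-k_\mu b)},\qquad \lambda=\frac{\tilde f\,d\psi}{2\sin b}.\tag{4.4}
$$

Since $\partial_\psi\log E=\sin\psi'/(\cos\psi'-\cos\psi)$, the function $\tilde f$ is even and still obeys (2.4). It has cuts at $\mathcal C_\mu\pm k_\mu b$ and at their mirror images. By (4.2), the effective potential of a test chain is (2.8) with $f$ replaced by $\tilde f$:

$$
\tilde V_k(\phi)=2k\cos b+\int_{\phi-kb}^{\phi+kb}\lambda .\tag{4.5}
$$

The saddle point equation says that $\tilde f$ has equal principal values at $\phi\pm k_\mu b$ for $\phi\in\mathcal C_\mu$. By (4.4), its discontinuities at these two points are opposite. Together these give

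$$
\tilde f(\phi+k_\mu b\pm i0)=\tilde f(\phi-k_\mu b\mp i0).\tag{4.6}
$$

So $\tilde f$ is meromorphic, of degree eight, on the surface $\Sigma$ obtained from the $x$-sphere by gluing the cuts in pairs. This surface has genus $2\hat g$. It carries the involution $\psi\to-\psi$, whose only fixed points are $x=\pm1$.

### 4.2 The general solution

Let $\mathcal A_\mu$ encircle $\mathcal C_\mu+k_\mu b$. Let $\mathcal B_\mu$ run from an endpoint of $\mathcal C_\mu-k_\mu b$ to the corresponding endpoint of $\mathcal C_\mu+k_\mu b$. Write $\mathcal Z\sim e^{-\mathcal F/g_s^2}$. The derivative $\partial\mathcal F/\partial S_\mu$ is the value of (4.5) at an endpoint of $\mathcal C_\mu$, so

$$
S_\mu=-\frac1{2\pi i}\oint_{\mathcal A_\mu}\lambda,\qquad \frac{\partial\mathcal F}{\partial S_\mu}=2k_\mu\cos b+\oint_{\mathcal B_\mu}\lambda .\tag{4.7}
$$

In the gauge theory, $M_\mu$ chains of length $k_\mu$ leave a group $U(M_\mu)$ with coupling $k_\mu\tau$. The glueball superpotential is [6,18]

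$$
W_{\rm eff}=\sum_\mu\Big(M_\mu\frac{\partial\mathcal F}{\partial S_\mu}+2\pi i\,(k_\mu\tau+r_\mu)S_\mu\Big),\tag{4.8}
$$

where $r_\mu$ modulo $M_\mu$ labels the vacua of $SU(M_\mu)$.

The expansions (2.4) do not depend on the $S_\mu$. Hence $\omega_\nu=-\frac1{2\pi i}\partial\lambda/\partial S_\nu$, taken at fixed $\psi$, is holomorphic on $\Sigma$. It is odd under the involution, and $\oint_{\mathcal A_\mu}\omega_\nu=\delta_{\mu\nu}$. So $\Pi_{\mu\nu}=\oint_{\mathcal B_\mu}\omega_\nu$ is the period matrix of the Prym variety of $\Sigma$, and the critical points of (4.8) obey

$$
\sum_\mu M_\mu\Pi_{\mu\nu}=k_\nu\tau+r_\nu .\tag{4.9}
$$

As usual for a non-degenerate saddle, $\mathcal F$ is a Gaussian term plus a convergent power series. Thus $2\pi i\,\Pi_{\mu\nu}-\delta_{\mu\nu}\log S_\mu$ is holomorphic at $S=0$, and (4.9) takes the form

$$
S_\nu\,e^{H_\nu(S)}=e^{2\pi i(k_\nu\tau+r_\nu)/M_\nu}\tag{4.10}
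$$

with $H_\nu$ holomorphic. By the inverse function theorem there is exactly one small solution at large $\mathrm{Im}\,\tau$. Other values of $\tau$ are reached by continuation.

### 4.3 The deformed threefold and the cascade branches

Return to the root of unity. Near its saddle, the integrand of (4.3) is analytic in $b$ for each of the chains (3.1), provided different types sit at different conifold points. So the solutions of (4.9) persist, with finite condensates, even when $k_\mu>n$.

Two different values of $\kappa$ cannot occur at the same conifold point. The chains (3.1) all have the same ends, so $\mathcal F$ depends on their 't Hooft couplings only through $\sum_\kappa\mathrm{sgn}(\kappa)S_\kappa$, apart from a linear term. If both $\kappa$ and $\kappa'$ were present, their two critical point equations would give $(\kappa-\kappa')\tau\in\mathbf Z$. This is impossible for $\mathrm{Im}\,\tau>0$.

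Now add bulk branes as probes. Integrating out the open chains replaces $V$ by $\tilde V_1$ in their action, which amounts to replacing $f$ by $\tilde f$. A closed chain has no ends. Its interaction with any other chain is therefore exactly 1, and its potential is the constant $2n\cos b$. So the probes do not alter (4.9) and move independently. This gives (1.3).

It remains to find the space $\tilde{\mathbf X}$ on which they move. Define $\tilde Q$ by (2.9) with $\tilde f$ in place of $f$. By (4.6), crossing a cut only exchanges two factors of the product, so $\tilde Q$ has no cuts. The rest of Section 2.2 used only the evenness of $f$ and the expansions (2.4). Hence $\tilde{\mathbf X}$ has the form (1.2). Its coefficients are given by (2.12), where $\pm\alpha_I$ are now the eight points of $\Sigma$ with $\tilde f=t$.

To see which coefficients change, take $t$ large. Two of the $\alpha_I$ have $|e^{i\alpha_I}|\sim |t|^{1/2}$, and the other two lie within $O(t^{-1/2})$ of $0$ and $\pi$. By (2.4), replacing $f$ by $\tilde f$ moves each of them by $O(t^{-3/2})$. Then (2.12) gives

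$$
\deg\delta A,\ \deg\delta B,\ \deg\delta C\le\frac{n-3}2,\qquad \deg\delta D\le n-2 .\tag{4.11}
$$

These corrections contain exactly $g$ coefficients. The $S_\mu$ can be recovered from them as periods of the curve $\tilde Q=0$. So the holomorphic map from $(S_1,\dots,S_g)$ to these coefficients is injective, and hence a local isomorphism. The threefold of a branch is the member of the family (4.11) that satisfies (4.9) at the occupied points and $S_\mu=0$ at the others.

Near an occupied point, the two exchanged factors combine to $(t-t_0(u))^2-d(u)$. Here $d$ is proportional to $\rho_\mu^2$ and has two simple zeros. The conifold point is thus replaced by a three-sphere, while unoccupied points remain singular. The holomorphic three-form is proportional to $dt\wedge d\psi\wedge dP_+/P_+$, so its periods reduce to those of $\lambda$, and the three-sphere has period proportional to $S_\mu$.

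For $\kappa=p+ln$, (4.10) gives $S\propto I^{l/M}$ with $I=e^{2\pi in\tau}$. Both the list of branches and this leading behaviour agree with [11]. With $\sigma(s)=s/(1-s)^2=\sum_M Ms^M$, the number of branches is the coefficient of $s^N$ in

$$
\frac1{1-s^n}\prod_{\mu=1}^g\Big(1+\sum_{\kappa\in p_\mu+n\mathbf Z}\sigma\big(s^{|\kappa|}\big)\Big).\tag{4.12}
$$

### 4.4 The case of a single type of chain

Take $\hat g=1$, with $q$ either generic or a root of unity. Then (4.9) says that $\Pi_{11}=\tilde\tau$, as in (1.5). Put $\delta=kb$. In this subsection $\theta$ and $\theta'$ without an argument are evaluated at $\delta$.

A genus two curve with an involution that has two fixed points can be written as $y^2=c_3(\eta^2)$, with $c_3$ cubic and the involution acting as $(\eta,y)\to(-\eta,-y)$. The odd differential $\eta\,d\eta/y$ descends to the elliptic curve with coordinates $(\eta^2,y)$. Setting $dz=\pi\omega_1$, we can therefore present $\Sigma$ as

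$$
\eta^2=\wp(z)-e ,\tag{4.13}
$$

where $\wp$ has periods $\pi$ and $\pi\tilde\tau$, and $e$ is a constant. The involution is $(z,\eta)\to(-z,-\eta)$, and its fixed points lie over $z=0$.

Let $x=0$ be the point $(z_0,\eta_0)$. The differential $d\log x$ has zero $\mathcal A$-periods, and has periods $\pm2i\delta$ on $\mathcal B$ and its mirror image. The bilinear relation with $dz$ then gives $2z_0=2\delta$ modulo the lattice. As $S\to0$, (4.4) gives $e^{2iz}\to E(\psi,\phi+\delta)/E(\psi,\phi-\delta)$, which equals $e^{2i\delta}$ at $x=0$. By continuity, $z_0=\delta$. It follows that

$$
x=\frac{\theta(z-\delta)}{\theta(\delta)\,\theta(z)\,(\eta+\eta_0)} .\tag{4.14}
$$

Indeed, both sides have the same zero, pole and multipliers, and both equal $\pm1$ at the fixed points. The remaining sign is absorbed into $\eta$, so that $\eta\simeq\pm1/z$ at $\psi_\pm$.

We trade $e$ for the parameter $\xi=2\theta\eta_0$. Expanding (4.14) at $z=\delta$, with $\wp'(\delta)=-\theta(2\delta)/\theta^4$, gives

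$$
x=\frac{z-\delta}{\theta\xi}\Big[1-\Big(\frac{\theta'}\theta-\frac{\theta(2\delta)}{\theta^2\xi^2}\Big)(z-\delta)+\dots\Big].
$$

Inverting this series,

$$
z=\delta+\theta\xi\,x+\big(\theta\theta'\xi^2-\theta(2\delta)\big)x^2+\dots,\qquad \frac{dz}\eta=2\theta^2\big(1+2\theta'\xi\,x+\dots\big)dx .\tag{4.15}
$$

Expanding (4.14) at $z=0$ gives

$$
\frac{dz}{d\psi}\Big|_{\psi_\pm}=-\frac{2i\theta}{2\theta'\pm\xi}.\tag{4.16}
$$

We first determine $\xi$. The differential $dz/\eta$ is holomorphic on $\Sigma$, so $\tilde f\,dz/\eta$ has poles only at $x=0,\infty,\pm1$. Its residues at $0$ and $\infty$ are equal. By (2.4), (4.15) and (4.16), the residue theorem reads

$$
0=4\theta^2(2\theta'\xi-a_1)+\sum_\pm\pm\frac{\theta^2(a_2\pm a_3)^2}{(2\theta'\pm\xi)^2}=4\theta^2\,\partial_\xi U(\xi;\theta').\tag{4.17}
$$

So $\xi=\xi_1$, where $(\xi_1,\xi_2,\xi_3)$ is a critical point of $\mathcal P(\xi;\theta')$.

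Next we evaluate the superpotential. Including the constant from any bulk branes, (4.7) and (4.8) give

$$
W^*=2N\cos b+M\Big(\oint_{\mathcal B}\lambda-\tilde\tau\oint_{\mathcal A}\lambda\Big).
$$

The differential $\lambda$ has no residues, and the mirror cycles contribute equally to its bilinear relation with $dz$. Using the same expansions,

$$
\oint_{\mathcal B}\lambda-\tilde\tau\oint_{\mathcal A}\lambda=i\sum\mathrm{Res}\,(z\lambda)
=\frac1{\sin b}\Big[\theta\theta'\xi^2-\theta(2\delta)-a_1\theta\xi-\sum_\pm\frac{\theta\,(a_2\pm a_3)^2}{4(2\theta'\pm\xi)}\Big].\tag{4.18}
$$

The bracket is $\theta\,U(\xi;\theta')-\theta(2\delta)$. Restoring the masses, we obtain (1.4).

Comparison with (2.3) shows that the whole instanton series is summed by replacing $\sin$ with $\theta$ and $\cos$ with $\theta'$. At generic $q$ there are $5\sum_{M|N}M$ such vacua, all massive apart from the decoupled $U(1)$.

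The geometry is equally explicit. Introduce the invariant functions

$$
R=\theta^2\big(\wp(z)-\wp(\delta)\big),\qquad J=\theta^2\,\frac{\eta\,\wp'(z)+\eta_0\,\wp'(\delta)}{\wp(z)-\wp(\delta)} .
$$

Their only poles are at $x=0,\infty,\pm1$. At $x=0$, (4.14) gives $J=x^{-1}-\theta'\xi_1+O(x)$. At $\psi_\pm$, the Weierstrass equation gives

$$
J=\mp2R+O(1),\qquad J^2=4R^2+\big(12\theta^2\wp(\delta)+\xi_1^2\big)R+O(1).
$$

The critical point equations are $a_1=2\theta'\xi_1+\xi_2\xi_3$ and $a_2\pm a_3=(2\theta'\pm\xi_1)(\xi_2\pm\xi_3)$. Matching the poles (2.4), we find

$$
\tilde f=J^2-4R^2-\xi_2\xi_3\,J+\big(\xi_2^2+\xi_3^2-\xi_1^2-12\theta^2\wp(\delta)\big)R+\text{const}.\tag{4.19}
$$

The constant only shifts $t$. Equations (4.14), (4.19) and (2.12) give $\tilde{\mathbf X}$ for every $n$ and every step of the cascade.

There are several checks on (1.4). It is symmetric in the three fields, although the derivation singled out $X$. For $m_2=m_3=a_2=a_3=0$ it gives the ratio $\theta_1/\theta_1'$ of [2,8]. For $a_i=\xi_i=0$ and $k=1$ it gives the combination $\theta(2b)-\sin2b$ of [9]. Finally, for $k=1$ its first quantum correction is

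$$
-4M\sin^2b\;e^{2\pi i\tilde\tau}\,\det\big(\partial_i\partial_j\mathcal P(\xi;\cos b)\big).
$$

This is the gaugino condensate required by scale matching, with the determinant of the adjoint mass matrix in that vacuum.

### 4.5 A count of the vacua

The list (1.3) can be tested by moving $b$ away from the root of unity by a small amount $\epsilon$. Differentiating (1.1) and using (2.7), we find that a bulk brane acquires the potential $\epsilon nt/\sin b$, up to a constant. On a deformed conifold, $t$ has two non-degenerate critical points. The branes at each of them form an $\mathcal N=1^*$ theory. Its vacua [19] are counted by $\prod_{l\ge1}(1+y\sigma(s^l))$, where $s$ counts bulk branes and $y$ counts unbroken $U(1)$ factors.

The same vacua can be counted directly at generic $q$, where all the chains (3.1) may occur together. Let $\zeta$ count the net fractional charge. The two counts agree in every sector of non-zero charge if and only if

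$$
\prod_{l\in\mathbf Z}\big(1+y\,\sigma(\zeta s^l)\big)-y\sum_{l\in\mathbf Z}\sigma(\zeta s^l)\;\prod_{l'\ge1}\big(1+y\,\sigma(s^{l'})\big)^2\tag{4.20}
$$

is independent of $\zeta$. Here we use $\sigma(1/s)=\sigma(s)$ and expand in $|s|<|\zeta|<1$.

Both terms are invariant under $\zeta\to s\zeta$ and $\zeta\to1/\zeta$. Their double poles at $\zeta=1$ cancel. So (4.20) is an elliptic function without poles, and is indeed constant. The agreement needs every term in the sum over $l$, and it fails if only the branches with $|\kappa|<n$ are kept.

## 5. The $SU(N)$ Theory

For traceless fields the general relevant deformation is a symmetric mass matrix,

$$
W=\mathrm{Tr}\Big[\frac{XYZ-qXZY}{1-q}+\cos b\sum_im_i\Phi_i^2+\hat m_1YZ+\hat m_2ZX+\hat m_3XY\Big].\tag{5.1}
$$

In [8] the superpotential was computed with only $m_1$ and $\hat m_1$ present. Its dependence on $\hat m_2\hat m_3$ was left there as an unknown function.

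We obtain (5.1) from the $U(N)$ theory by adding $N\sum a_i\hat m_i$ to (1.1) and treating the $a_i$ as Lagrange multipliers. They set $\mathrm{Tr}\,\Phi_i=N\hat m_i$. The traceless parts then have the superpotential (5.1), plus the constant $N(\hat m_1\hat m_2\hat m_3+\cos b\sum m_i\hat m_i^2)$. In (1.4), extremizing over the $a_i$ gives

$$
\xi_i=\frac{N\sin b}{M\theta(kb)}\,\hat m_i .\tag{5.2}
$$

No algebraic equation remains to be solved. Substituting (5.2) in (1.4) and (4.19) gives the superpotential and the geometry of every $SU(N)$ branch with one occupied conifold point.

In the massive vacua $N=kM$. With $\vartheta(z)=\theta(kz)/k$, the result is

$$
\frac{W^*}N=\Big(\frac{\sin^2b}{\vartheta(b)^2}-1\Big)\hat m_1\hat m_2\hat m_3+\Big(\sin b\,\frac{\vartheta'(b)}{\vartheta(b)}-\cos b\Big)\sum_im_i\hat m_i^2+\frac{\sin2b-\vartheta(2b)}{\sin b}\,m_1m_2m_3 .\tag{5.3}
$$

The term in $m_1\hat m_1^2$ agrees with [8], including its normalization. The unknown function of [8] is seen to be linear.

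The duality found in [8] extends to all six masses. Let

$$
\tau\to\frac{\mathsf a\tau+\mathsf b}{\mathsf j},\qquad b\to \frac b{\mathsf j},\qquad \mathsf j=\mathsf c\tau+\mathsf d,\qquad \mathcal E=e^{iN\mathsf cb^2/\pi\mathsf j}.
$$

By (B.3), after a permutation of the vacua, $\vartheta(b)$ is multiplied by $\mathcal E/\mathsf j$ and $\vartheta(2b)$ by $\mathcal E^4/\mathsf j$. The ratio $\vartheta'/\vartheta$ is multiplied by $\mathsf j$ and shifted by a vacuum-independent constant. Hence (5.3) is invariant, up to vacuum-independent terms, if

$$
\hat m_i\sin^{2/3}b\to\Big(\frac{\mathcal E}{\mathsf j}\Big)^{2/3}\hat m_i\sin^{2/3}b,\qquad 
\frac{m_i}{\sin^{1/3}b}\to\Big(\frac{\mathsf j}{\mathcal E^4}\Big)^{1/3}\frac{m_i}{\sin^{1/3}b}.\tag{5.4}
$$

This is a non-trivial test, since two rescalings must compensate for three factors.

A last check comes from $N=2$. There $\mathrm{Tr}\,X\{Y,Z\}$ vanishes and the cubic term has $SU(3)$ symmetry, so the vacuum-dependent part of (5.3) should be a determinant. Using (B.4), we find

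$$
W^*=\frac{\sin^2b}{\vartheta(b)^2}\det\begin{pmatrix}\gamma m_1&\hat m_3&\hat m_2\\ \hat m_3&\gamma m_2&\hat m_1\\ \hat m_2&\hat m_1&\gamma m_3\end{pmatrix}+\text{vacuum-independent terms},\qquad \gamma=\frac{\theta(2b|\tau)}{\sin b}.\tag{5.5}
$$

Classically $\gamma=2\cos b$, as in (5.1). Its instanton corrections are the same in all three vacua and amount to a redefinition of the diagonal masses.

## 6. Conclusions

We have determined the quantum moduli space of the β-deformed $U(N)$ theory with a generic relevant deformation. The main tool was the description of branes as chains of eigenvalues that interact only through their ends. Closed chains are bulk branes, and open chains that wind $l$ extra times give the $l$-th step of the cascade. With one occupied conifold point the superpotential and geometry are explicit. With several, they are determined uniquely at weak coupling by (4.9), which we have not solved in closed form.

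Some questions remain. At special values of the $a_i$ the conifold points collide, and (1.2) should then describe cascades at more complicated singularities. For $SU(N)$ we have not enumerated the branches with several occupied points. It would also be interesting to see the tower of branches in a supergravity dual.

## Appendix A: Generic Couplings and the Divisors $u=\pm2$

Write $X=2\cos\psi$. Apart from its fixed term $X^2-2$, the function $f$ is a general linear combination of $X$ and $1/(2\pm X)$. Together with the constants, these span the functions $(\text{cubic})/(4-X^2)$. Such a function can be given arbitrary values at four points $X\neq\pm2$, or arbitrary values and derivatives at two.

Consider links $\psi+2jb$ with distinct values of $X$. Each of the following imposes two independent conditions on the couplings, at fixed $\psi$:

- three links have equal $f$;
- two links have equal $f$ and equal $f'$;
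- two links have equal $f$, and $f'$ vanishes at one of them.

There is only one free parameter $\psi$, so none of these occurs for generic couplings. At the finitely many links with $u=\pm2$, even one coincidence of values or one zero of $df/dX$ is non-generic. We also require $a_1a_2a_3\neq0$ and $a_2\ne\pm a_3$. Then the saddles are non-degenerate, their ends are distinct, and the singularities in Section 2.2 are conifold points with $u\ne\pm2$. For generic $q$ the same argument applies to each finite set of lengths.

A singularity of (1.2) at $u=2$ would require $B=C=2(v+w)$ and $B^2=4(4-2A+D)$. By (2.10), $u=2$ would then be a double root of $Q$, which has just been excluded. The case $u=-2$ is the same. These conditions are open, so they persist for small $S_\mu$. Moreover, $\tilde f(\psi)-\tilde f(\psi+2pb)$ has the same poles as its classical value. By Rouché's theorem it has no new zeros, so $\tilde{\mathbf X}$ has no new singularities.

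It remains to check that $v$ and $w$ are good coordinates at $u=\pm2$. Let $T_n(2\cos\phi)=2\cos n\phi$. By [15], the centre of (2.1) is generated by $-T_n(X)$, $-T_n(Y)$, $-T_n(Z)$ and the Casimir element, with one relation of the form (1.2). The first generator is $u$. By (2.6), the next two differ from (2.11) only by functions of $u$ and $t$. The form of the relation forces these functions to vanish, for suitable signs of $B\pm C$. This settles the classical case.

In the quantum theory, fix a generic $t$ and consider $\varrho(\psi)=(t-\tilde f)/(t-f)$. It is even, holomorphic and non-zero near the links with $u=\pm2$, and it equals 1 at $\psi=0,\pi$. The conic $\Delta(X,X')=0$ is parametrized by $\psi$, and it meets the diagonal transversally at exactly these two points. So there is locally a holomorphic function $\Gamma(X,X')$ equal to 1 on the diagonal and to $\sqrt\varrho$ on the conic.

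Apply $\Gamma$ to $Y$ and $Z$, with its two arguments acting as left and right multiplication by the matrix $X$. This operation does not require $X$ to be diagonalizable. By (2.7) and continuity, it maps classical solutions invertibly to quantum ones. It multiplies $P_\pm$ by $(\tilde Q/Q)^{1/2}$. The residues of $v_0$ and $w_0$ change by the same factor, because $(B\mp C)^2=Q(\pm2,t)$. Hence $v$ and $w$ remain regular coordinates. The values of $t$ that we excluded give a locus of codimension two, which does not affect the ring of holomorphic functions.

## Appendix B: Identities for Elliptic Functions

We follow [20]. Let $\theta(z|\tau)=\theta_1(z|\tau)/\theta_1'(0|\tau)$, and let $\wp$ have periods $\pi$ and $\pi\tau$. Then

$$
\theta(z+\pi)=-\theta(z),\qquad \theta(z+\pi\tau)=-e^{-i\pi\tau-2iz}\theta(z),\qquad \wp'(z)=-\frac{\theta(2z)}{\theta(z)^4},\tag{B.1}
$$

$$
\theta(z)=\sin z+4e^{2\pi i\tau}\sin^3z+\dots,\qquad \theta\Big(\frac z{\mathsf j}\Big|\frac{\mathsf a\tau+\mathsf b}{\mathsf j}\Big)=\frac{e^{i\mathsf cz^2/\pi\mathsf j}}{\mathsf j}\,\theta(z|\tau).\tag{B.2}
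$$

An element $G\in SL(2,\mathbf Z)$ permutes the triples $(k,r,M)$ with $kM=N$ according to

$$
\begin{pmatrix}k'&r'\\0&M'\end{pmatrix}G=\tilde G\begin{pmatrix}k&r\\0&M\end{pmatrix},\qquad \tilde G\in SL(2,\mathbf Z).
$$

The lower rows give $M'\mathsf c=k\tilde{\mathsf c}$ and $M'\mathsf j=M(\tilde{\mathsf c}\tilde\tau+\tilde{\mathsf d})$. Applying (B.2) with $\tilde G$, we obtain

$$
\vartheta_{k',r'}\big(z/\mathsf j;\,G\tau\big)=\frac{e^{iN\mathsf cz^2/\pi\mathsf j}}{\mathsf j}\,\vartheta_{k,r}(z;\tau).\tag{B.3}
$$

The prefactor is the same in every vacuum.

For $N=2$, Landen's transformation gives $\vartheta(z)=\theta(z|\tau)^2\sqrt{\wp(z)-e_i}$ in the three vacua, where the $e_i$ are the half-period values of $\wp$. The duplication formula is

$$
\sqrt{\wp(2z)-e_i}=\frac{\wp'(z)}{2(\wp(z)-e_i)}-\frac{\wp''(z)}{2\wp'(z)} .\tag{B.4}
$$

All three coefficients in (5.3) are therefore affine functions of $1/(\wp(b)-e_i)$. Collecting them with the help of (B.1) gives (5.5).

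## References

[1] I. R. Klebanov and M. J. Strassler, JHEP 0008 (2000) 052, hep-th/0007191.

[2] T. J. Hollowood and S. P. Kumar, "An $\mathcal N=1$ duality cascade from a deformation of $\mathcal N=4$ SUSY Yang-Mills theory", hep-th/0407029.

[3] D. Berenstein, Phys. Lett. B552 (2003) 255, hep-th/0210183; JHEP 0306 (2003) 019, hep-th/0303033.

[4] R. G. Leigh and M. J. Strassler, Nucl. Phys. B447 (1995) 95, hep-th/9503121.

[5] M. R. Douglas and B. Fiol, hep-th/9903031; D. Berenstein, V. Jejjala and R. G. Leigh, Nucl. Phys. B589 (2000) 196, hep-th/0005087.

[6] R. Dijkgraaf and C. Vafa, hep-th/0208048.

[7] F. Benini, hep-th/0411057; N. Dorey and T. J. Hollowood, hep-th/0411163.

[8] N. Dorey, T. J. Hollowood and S. P. Kumar, JHEP 0212 (2002) 003, hep-th/0210239.

[9] T. Månsson, "Another Leigh-Strassler deformation through the matrix model", hep-th/0302077.

[10] G. C. Rossi, M. Siccardi, Ya. S. Stanev and K. Yoshida, "Matrix model and β-deformed $\mathcal N=4$ SYM", arXiv:0909.3415.

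[11] A. Dymarsky, I. R. Klebanov and N. Seiberg, "On the moduli space of the cascading $SU(M+p)\times SU(p)$ gauge theory", hep-th/0511254.

[12] D. Z. Freedman and U. Gürsoy, "Comments on the β-deformed $\mathcal N=4$ SYM theory", hep-th/0506128.

[13] A. Zhedanov, Teor. Mat. Fiz. 89 (1991) 190; P. Terwilliger, SIGMA 7 (2011) 069.

[14] H.-W. Huang, Commun. Math. Phys. 340 (2015) 959, arXiv:1210.1740.

[15] H.-W. Huang, "Center of the universal Askey–Wilson algebra at roots of unity", arXiv:1509.08719.

[16] A. Oblomkov, "Double affine Hecke algebras of rank 1 and affine cubic surfaces", Int. Math. Res. Not. (2004) 877.

[17] I. K. Kostov, Nucl. Phys. B575 (2000) 513, hep-th/9911023.

[18] N. Dorey, T. J. Hollowood, S. P. Kumar and A. Sinkovics, hep-th/0209099.

[19] R. Donagi and E. Witten, Nucl. Phys. B460 (1996) 299, hep-th/9510101.

[20] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th edn., Cambridge University Press, 1927.
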